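\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ln}{L^{\natural}}

\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\bf A Schur positive Pr\'ekopa--Leindler inequality\\ and induced log-concavity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We prove the Schur positive version of Klartag and Lehec's discrete Pr\'ekopa--Leindler inequality, which was conjectured by Chan, Chen, Pak and Soskin. Our theorem holds for products of skew Schur functions, and it allows averaging to be replaced by any monotone contraction. It contains both the Schur positive Ahlswede--Daykin inequality and Speyer's inequality for products of two Schur functions. It also turns numerical inequalities between weights into inclusions between induced representations of symmetric groups and of finite general linear groups. As applications we obtain Schur differential log-concavity, the corresponding inequalities for dual stable Grothendieck polynomials, a coefficientwise log-concavity theorem for longest increasing subsequences, and the induced log-concavity of descent representations. We also give a negative answer to a question of Speyer on the $L$-log-concavity of Littlewood--Richardson coefficients.

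\medskip
\noindent\emph{AMS Classification 2020:} 05E05, 05A20, 20C30

\section{Introduction}

The goal of this paper is to lift the discrete Pr\'ekopa--Leindler inequality from numbers to representations. In our applications to representations we follow Gao, Li, Xie, Yang and Zhang \cite{GLXYZ}, who compared representations through their induction products instead of their internal tensor products. An inclusion of representations then becomes the Schur positivity of a difference of ordinary products, which they proved by rotating diagrams so that an averaging theorem applies. That method works best when each representation is given by a single skew shape. We treat arbitrary weighted sums of shapes, and in doing so we settle a conjecture of Chan, Chen, Pak and Soskin \cite{CCPS}.

We begin with the numerical background. Let $a,b,c,d$ be nonnegative functions on $\Z^m$, and let all operations on vectors act coordinatewise. Ahlswede and Daykin \cite{AD} proved that
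\begin{align}\label{eq-num}
\Big(\sum_x a(x)\Big)\Big(\sum_x b(x)\Big)\le \Big(\sum_x c(x)\Big)\Big(\sum_x d(x)\Big)
\end{align}
whenever $a(x)b(y)\le c(x\vee y)\,d(x\wedge y)$ for all $x,y$. Here $\vee$ and $\wedge$ denote maximum and minimum. Klartag and Lehec \cite{KL} reached the same conclusion with $\lfloor\frac{x+y}{2}\rfloor$ and $\lceil\frac{x+y}{2}\rceil$ in place of $x\vee y$ and $x\wedge y$. This is a discrete form of the Pr\'ekopa--Leindler inequality. Further proofs and extensions were found by Gozlan, Roberto, Samson and Tetali \cite{GRST} and by Halikias, Klartag and Slomka \cite{HKS}. Baslingker, Krishnapur and Madiman \cite{BKM} applied it to the rows of random partitions.

Both pairs of operations also occur in the theory of Schur positivity. Write $f\le_s g$ if $g-f$ is a nonnegative combination of Schur functions. Lam, Postnikov and Pylyavskyy \cite{LPP} proved that
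\begin{align}\label{eq-lpp}
s_\lambda s_\mu\le_s s_{\lambda\vee\mu}\,s_{\lambda\wedge\mu},\qquad
s_\lambda s_\mu\le_s s_{\lfloor\frac{\lambda+\mu}{2}\rfloor}\,s_{\lceil\frac{\lambda+\mu}{2}\rceil}.
\end{align}
Speyer \cite{Speyer} established a common generalization which they had conjectured, using a new model for Littlewood--Richardson coefficients called skeps. Le and Nguyen \cite{LN} extended his model and his inequality to skew shapes.

Passing from single products to sums, Chan, Chen, Pak and Soskin \cite{CCPS} proved a Schur positive version of the Ahlswede--Daykin inequality. They conjectured that the Klartag--Lehec inequality has a Schur positive version too \cite[Conjecture 11.5]{CCPS}. They also noted that this would imply their conjecture on Schur differential log-concavity \cite[Conjecture 11.7]{CCPS}. The following theorem provides that version. Infinite sums are read degree by degree.

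\begin{thm}\label{thm-intro}
Let $a,b,c,d$ be nonnegative real functions on partitions such that
\[
a(\lambda)\,b(\mu)\le c\big(\lfloor\tfrac{\lambda+\mu}{2}\rfloor\big)\,d\big(\lceil\tfrac{\lambda+\mu}{2}\rceil\big)
\]
for all $\lambda$ and $\mu$. Then
\[
\Big(\sum_\lambda a(\lambda)s_\lambda\Big)\Big(\sum_\lambda b(\lambda)s_\lambda\Big)\le_s
\Big(\sum_\lambda c(\lambda)s_\lambda\Big)\Big(\sum_\lambda d(\lambda)s_\lambda\Big).
\]
\end{thm}

One cannot prove this by adding up instances of \eqref{eq-lpp}, because many pairs $(\lambda,\mu)$ have the same average. Instead we fix the sum $\lambda+\mu$ and one Schur coefficient. Speyer's work splits this coefficient into pieces that are symmetric and discretely log-concave. For each piece, a reflection shows that the \emph{square} of the required inequality is an instance of \eqref{eq-num}. Skew shapes are reduced to straight shapes by rotating the inner diagrams and exchanging them between the two factors.

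The paper contains the following results.

\begin{itemize}
\item[(I)] A four functions inequality for convolutions weighted by a symmetric, discretely log-concave function. (See Section \ref{sect-2}.)

\item[(II)] Theorem \ref{thm-intro} in a stronger form, which covers products of skew Schur functions and all contractions, and which holds for each value of $\lambda+\mu$ separately. (See Section \ref{sect-3}.)

\item[(III)] Applications to induced log-concavity, differential log-concavity, dual stable Grothendieck polynomials and longest increasing subsequences, together with a counterexample answering Speyer's question. (See Section \ref{sect-4}.)
\end{itemize}

\section{Discrete log-concavity}\label{sect-2}

This section is entirely numerical. We first set up a class of operations on pairs of lattice points, and then derive the convolution inequality needed in Section \ref{sect-3}.

A \emph{contraction} is a map $\phi:\Z\to\Z$ such that $\phi(0)=0$ and $\phi(t+1)-\phi(t)\in\{0,1\}$ for all $t$. Given $\phi$ and $x,y\in\Z^m$, put
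\[
T(x,y)=y+\phi(x-y),\qquad T'(x,y)=x-\phi(x-y).
\]
For $\phi(t)=\max\{t,0\}$ these are $x\vee y$ and $x\wedge y$. For $\phi(t)=\lfloor t/2\rfloor$ they are $\lfloor\frac{x+y}{2}\rfloor$ and $\lceil\frac{x+y}{2}\rceil$. For every $\pi\in\Z^m$ the definition gives
\begin{align}\label{eq-reflect}
T(\pi-y,\pi-x)=\pi-T'(x,y),\qquad T'(\pi-y,\pi-x)=\pi-T(x,y).
\end{align}

We say that functions $a,b,c,d:\Z^m\to\R_{\ge0}$ form a \emph{$\phi$-quadruple} if
\[
a(x)\,b(y)\le c(T(x,y))\,d(T'(x,y))\qquad\text{for all }x,y\in\Z^m.
\]
A function $w$ is called \emph{$\Ln$-log-concave} if $(w,w,w,w)$ is a $\phi$-quadruple for every contraction $\phi$. The name comes from discrete convex analysis \cite{Murota}. Finally, a \emph{coordinate map} is a map $\Z^m\to\Z^{m'}$ each of whose components is either a constant or a coordinate $x_i$ plus a constant.

\begin{lem}\label{lem-basic}
\begin{itemize}
\item[(i)] A product of $\Ln$-log-concave functions is $\Ln$-log-concave.
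\item[(ii)] If $w$ is $\Ln$-log-concave and $P$ is a coordinate map, then $w\circ P$ is $\Ln$-log-concave.
\item[(iii)] If $u:\Z\to\R_{\ge0}$ is log-concave with no internal zeros, then $x\mapsto u(x_i-x_j)$ and $x\mapsto u(x_i)$ are $\Ln$-log-concave.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate. Part (ii) holds because coordinate maps commute with $T$ and $T'$; for constant components this uses $\phi(0)=0$. For (iii), note that $\phi(t)-\phi(t')$ lies between $0$ and $t-t'$. Hence $T_i-T_j$ and $T'_i-T'_j$ lie between $x_i-x_j$ and $y_i-y_j$, and these two pairs of numbers have the same sum. This proves the claim for $u(x_i-x_j)$. The claim for $u(x_i)$ then follows from (ii).
\end{proof}

In particular, a set defined by bounds on coordinates and on differences of coordinates has an $\Ln$-log-concave indicator function. The set of partitions in $\Z^m$ is an example.

The next proposition is known; see \cite{AD,KL} for the two contractions above and \cite{HKS} for more general operations. We include a short proof, which uses the entropy method of \cite{GRST}.

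\begin{prop}\label{prop-four}
Let $\phi$ be a contraction. Every $\phi$-quadruple of finitely supported functions satisfies \eqref{eq-num}.
\end{prop}

\begin{proof}
The case $m=1$ shows that summing out the last coordinate turns a $\phi$-quadruple on $\Z^m$ into a $\phi$-quadruple on $\Z^{m-1}$. So it is enough to treat $m=1$, and we may assume that $a$ and $b$ are nonzero.

Let $X$ and $Y$ have laws proportional to $a$ and $b$, and couple them as nondecreasing functions of one uniform random variable. The support of $(X,Y)$ is then a chain in $\Z^2$. It therefore lies on a lattice path $v_0,\ldots,v_r$ with $r\ge1$ and with steps $(1,0)$ and $(0,1)$. Let $p_i\ge 0$ be the probability of $v_i$, and put $\eta(p)=-p\log p$.

Consider any such path of length $r$ carrying the masses $p_0,\ldots,p_r$. Let $K\subseteq\{1,\ldots,r-1\}$ be the set of indices at which it turns, and write $K\cup\{0,r\}=\{k_0<\cdots<k_l\}$. A horizontal or vertical line that meets the path does so in a maximal straight segment, or in a single vertex that is not a turn. Thus the entropies of the two coordinates add up to
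\[
\mathcal H(K)=\sum_{j=1}^{l}\eta(p_{k_{j-1}}+\cdots+p_{k_j})+\sum_{i\in\{0,\ldots,r\}\setminus K}\eta(p_i).
\]
Adding an index $i$ to $K$ replaces $\eta(u+p_i+u')+\eta(p_i)$ by $\eta(u+p_i)+\eta(p_i+u')$ for some $u,u'\ge0$. Since $\eta$ is concave, $\mathcal H(K)$ is nondecreasing in $K$.

Now apply the map $(T,T')$ to the vertices $v_i$. Increasing one argument by $1$ increases one of $T,T'$ by $1$ and fixes the other, so the image is again a path of the same kind. The map also commutes with translation by $(1,1)$. A path turns at $i$ exactly when $v_{i+1}-v_{i-1}=(1,1)$, so the image turns wherever the original path does. Writing $Z=T(X,Y)$, $Z'=T'(X,Y)$ and $H$ for entropy, we conclude that
\[
H(X)+H(Y)\le H(Z)+H(Z').
\]
Therefore
\begin{align*}
\log\sum_x a(x)+\log\sum_x b(x)
&=\mathbb E\log\big(a(X)b(Y)\big)+H(X)+H(Y)\\
&\le \mathbb E\log\big(c(Z)d(Z')\big)+H(Z)+H(Z')\\
&\le\log\sum_x c(x)+\log\sum_x d(x),
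\end{align*}
where the last step is Jensen's inequality.
\end{proof}

Call a function $E$ on $\Z^m$ \emph{$\pi$-balanced} if it is $\Ln$-log-concave and $E(x)=E(\pi-x)$ for all $x$. The following proposition is the main result of this section. Squaring a sum in order to apply a four functions theorem is a device known from the Ahlswede--Daykin setting; compare Reuter \cite{Reuter} and Christofides \cite{Chr}.

\begin{prop}\label{prop-conv}
Let $(a,b,c,d)$ be a $\phi$-quadruple on $\Z^m$, and let $E$ be a finitely supported $\pi$-balanced function. Then
\[
\sum_x a(x)\,b(\pi-x)\,E(x)\le\sum_x c(x)\,d(\pi-x)\,E(x).
\]
\end{prop}

\begin{proof}
Let $F(x)$ and $G(x)$ be the summands on the left and on the right. Fix $x,y$ and abbreviate $T=T(x,y)$ and $T'=T'(x,y)$. Using the symmetry of $E$ and \eqref{eq-reflect}, we get
\begin{align*}
F(x)F(\pi-y)&=a(x)b(y)\cdot a(\pi-y)b(\pi-x)\cdot E(x)E(y)\\
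&\le c(T)d(T')\cdot c(\pi-T')d(\pi-T)\cdot E(T)E(T')\\
&=G(T)\,G(\pi-T').
\end{align*}
Hence $F(\cdot)$, $F(\pi-\cdot)$, $G(\cdot)$, $G(\pi-\cdot)$ form a $\phi$-quadruple. Proposition \ref{prop-four} gives $\big(\sum_x F(x)\big)^2\le\big(\sum_x G(x)\big)^2$, and the result follows.
\end{proof}

\section{Schur positivity}\label{sect-3}

In this section we show that the Schur coefficients of a product of two skew Schur functions are sums of balanced functions, and we deduce the main theorem. We use the notation of Stanley \cite{Stanley}. For $\lambda,\mu\in\Z^n$ we set $s_{\lambda/\mu}=0$ unless $\lambda$ and $\mu$ are partitions with $\mu\subseteq\lambda$.

We rely on two known results. The first is due to Speyer, who denotes the functions below by $\mathrm{SkepExt}(g^+,\cdot)$.

\begin{thm}[{\cite[Sections 2 and 3]{Speyer}}]\label{thm-speyer}
Fix partitions $\omega,\gamma\in\Z^M$. There is a family of functions $E_g:\Z^M\to\N$ with the following properties.
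\begin{itemize}
\item[(i)] If $\alpha,\beta$ are partitions with $\alpha+\beta=\omega$, then $c_{\alpha\beta}^{\gamma}=\sum_g E_g(\alpha)$, and $E_g(\alpha)=E_g(\beta)$ for every $g$.
\item[(ii)] If $x+y=x'+y'$ and $x'_i-x'_j$ lies weakly between $x_i-x_j$ and $y_i-y_j$ for all $i,j$, then $E_g(x)E_g(y)\le E_g(x')E_g(y')$ for every $g$.
\end{itemize}
\end{thm}

The second is Koike's rule for rational representations. For partitions $\alpha,\beta\in\Z^n$ and $M\ge 2n$, let $[\alpha;\beta]$ be the irreducible representation of $\GL_M(\mathbb C)$ with highest weight
\[
(\alpha_1,\ldots,\alpha_n,0,\ldots,0,-\beta_n,\ldots,-\beta_1).
\]

\begin{thm}[{\cite[Theorem 2.4]{Koike}}]\label{thm-koike}
Let $\alpha,\beta,\alpha',\beta'\in\Z^n$ and $\nu,\nu'\in\Z^{2n}$ be partitions, and let $M\ge4n$. The multiplicity of $[\nu;\nu']$ in $[\alpha;\beta]\otimes[\alpha';\beta']$ is
\[
\sum_{\xi,\zeta}\langle s_\nu,\,s_{\alpha/\xi}\,s_{\alpha'/\zeta}\rangle\,
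\langle s_{\nu'},\,s_{\beta/\zeta}\,s_{\beta'/\xi}\rangle .
\]
\end{thm}

When $\nu'=\emptyset$, only $\zeta=\beta$ and $\xi=\beta'$ contribute. Hence
\begin{align}\label{eq-koike}
\langle s_\nu,\,s_{\lambda/\mu}\,s_{\lambda'/\mu'}\rangle
=\text{multiplicity of }[\nu;\emptyset]\text{ in }[\lambda;\mu']\otimes[\lambda';\mu].
\end{align}
On the right, each inner shape has been rotated by $180$ degrees and attached to the other factor.

A \emph{Schur family} on $\Z^m$ is a function of the form
\[
S(x)=\prod_{j=1}^{r}s_{\lambda^{j}(x)/\mu^{j}(x)}(\mathbf X_j),
\]
where the $\lambda^j$ and $\mu^j$ are coordinate maps and $\mathbf X_1,\ldots,\mathbf X_r$ are disjoint alphabets. In this setting $\le_s$ refers to the basis $s_{\nu^1}(\mathbf X_1)\cdots s_{\nu^r}(\mathbf X_r)$. By the Littlewood--Richardson rule, such an inequality remains true after alphabets are identified.

The next lemma transfers Theorem \ref{thm-speyer} to Schur families. The skew skeps of \cite{LN} are a different way of extending Speyer's model to skew shapes.

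\begin{lem}\label{lem-decomp}
Let $S$ be a Schur family on $\Z^m$ and let $\pi\in\Z^m$. As a function of $x$, the coefficient of any fixed basis element in $S(x)S(\pi-x)$ is a finite sum of $\pi$-balanced functions.
\end{lem}

\begin{proof}
We use the following observation twice. If $P$ is a coordinate map, then $\pi'=P(x)+P(\pi-x)$ does not depend on $x$. By Lemma \ref{lem-basic}(ii), composing a $\pi'$-balanced function with $P$ therefore gives a $\pi$-balanced function.

First let $S(x)=s_x$, and consider the coefficient of $s_\nu$. It vanishes unless $\pi$ is a partition and $\ell(\nu)\le 2m$. Appending zeros to $x$ is a coordinate map, so we may assume that $\nu\in\Z^m$. Take the functions $E_g$ of Theorem \ref{thm-speyer} with $\omega=\pi$ and $\gamma=\nu$. The proof of Lemma \ref{lem-basic} shows that $x'=T(x,y)$ and $y'=T'(x,y)$ satisfy the hypothesis of part (ii) of that theorem, so each $E_g$ is $\Ln$-log-concave. Let $\chi(x)$ be the indicator of the condition that both $x$ and $\pi-x$ are partitions. By Lemma \ref{lem-basic} and Theorem \ref{thm-speyer}(i), each $\chi E_g$ is $\pi$-balanced, and
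\[
\langle s_\nu,\,s_xs_{\pi-x}\rangle=\sum_g\chi(x)E_g(x).
\]
The summands take values in $\N$ and $\chi$ has finite support, so only finitely many of them are nonzero.

Next let $x=(\lambda,\mu)\in\Z^{2n}$ and $S(x)=s_{\lambda/\mu}$. Write $\pi=(\rho,\sigma)$ and $\pi-x=(\lambda',\mu')$. The coefficient of $s_\nu$ vanishes unless $\rho$ and $\sigma$ are partitions and $\ell(\nu)\le2n$, so we assume this. Put $L=\sigma_1$ and define a coordinate map $P:\Z^{2n}\to\Z^{4n}$ by
\[
P(x)=(L+\lambda_1,\ldots,L+\lambda_n,\ \underbrace{L,\ldots,L}_{2n},\ L-\sigma_n+\mu_n,\ldots,L-\sigma_1+\mu_1).
\]
The last $n$ entries of $P(x)$ are $L-\mu'_n,\ldots,L-\mu'_1$, and those of $P(\pi-x)$ are $L-\mu_n,\ldots,L-\mu_1$. Thus $P(x)$ and $P(\pi-x)$ are both partitions exactly when $\lambda,\mu,\lambda',\mu'$ all are. In that case they are the highest weights of $[\lambda;\mu']\otimes\det^L$ and $[\lambda';\mu]\otimes\det^L$. By \eqref{eq-koike}, for every $x\in\Z^{2n}$ we have
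\[
\langle s_\nu,\,S(x)S(\pi-x)\rangle=\langle s_{\widehat\nu},\,s_{P(x)}\,s_{P(\pi-x)}\rangle,
\qquad \widehat\nu=\nu+\big((2L)^{4n}\big).
\]
The first case and the observation now give the desired decomposition.

For a general Schur family, the coefficient is a product over $j$ of coefficients of the kind just treated, each composed with the coordinate map $(\lambda^j,\mu^j)$. Products of $\pi$-balanced functions are $\pi$-balanced, so expanding this product finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm-main}
Let $\phi$ be a contraction, let $(a,b,c,d)$ be a $\phi$-quadruple on $\Z^m$ whose supports are bounded below, and let $S$ be a Schur family on $\Z^m$. Then for every $\pi\in\Z^m$,
\[
\sum_{x+y=\pi}a(x)b(y)\,S(x)S(y)\ \le_s\ \sum_{x+y=\pi}c(x)d(y)\,S(x)S(y).
\]
\end{thm}

\begin{proof}
Choose $C$ so that all coordinates on the four supports are at least $-C$. Only points $x$ in the box $-C\le x_i\le\pi_i+C$ contribute, and the indicator of this box is $\pi$-balanced. Fix a basis element. By Lemma \ref{lem-decomp}, on this box its coefficient in $S(x)S(\pi-x)$ is a finite sum of finitely supported $\pi$-balanced functions. Apply Proposition \ref{prop-conv} to each of them and add the results.
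\end{proof}

\noindent\textit{Proof of Theorem \ref{thm-intro}.}
The terms of degree $N$ involve only partitions with at most $N$ parts. Restrict $a,b,c,d$ to these partitions and extend them by zero to $\Z^N$. This gives a $\phi$-quadruple for $\phi(t)=\lfloor t/2\rfloor$. Apply Theorem \ref{thm-main} with $S(x)=s_x$, and sum over all $\pi$ with $|\pi|=N$.
\qed

\medskip
The same argument proves Theorem \ref{thm-intro} for skew shapes and for every contraction. The choice $\phi(t)=\max\{t,0\}$ gives the Schur positive Ahlswede--Daykin inequality of \cite{CCPS}. Weights supported at single points give $s_\lambda s_\mu\le_s s_{T(\lambda,\mu)}s_{T'(\lambda,\mu)}$, which is Speyer's inequality \cite[Corollary 1]{Speyer}.

We close the section with an analogue of Pr\'ekopa's theorem on marginals. For series in auxiliary variables $z_1,\ldots,z_m$, the relation $\le_s$ is imposed on the coefficient of each monomial $z^\pi$.

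\begin{cor}\label{cor-marginal}
Let $S$ be a Schur family and let $w$ be an $\Ln$-log-concave function supported on $\N^m$. Fix an index $p$ and put
\[
F_k=\sum_{x:\,x_p=k}w(x)\,S(x)\,z^x .
\]
Then $F_{i-1}F_{j+1}\le_s F_iF_j$ for all $i\le j$.
\end{cor}

\begin{proof}
Let $\phi(t)=1$ for $t\ge1$ and $\phi(t)=0$ otherwise. If $x_p=j+1$ and $y_p=i-1$, then $T(x,y)_p=i$ and $T'(x,y)_p=j$. Hence the restrictions of $w$ to the hyperplanes $x_p=j+1$, $x_p=i-1$, $x_p=i$ and $x_p=j$ form a $\phi$-quadruple, and Theorem \ref{thm-main} applies.
\end{proof}

\section{Log-concavity of sums of Schur functions}\label{sect-4}

This section applies Theorem \ref{thm-main} in turn to induced representations, to derivatives of Schur generating functions, to dual stable Grothendieck polynomials, and to longest increasing subsequences.

\subsection{Induced log-concavity}

For representations $V$ and $V'$ of $\mathfrak S_n$ and $\mathfrak S_{n'}$, write
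\[
V*V'=\Ind_{\mathfrak S_n\times\mathfrak S_{n'}}^{\mathfrak S_{n+n'}}(V\boxtimes V').
\]
For unipotent representations of finite general linear groups, $*$ denotes Harish-Chandra induction. Following \cite{GLXYZ}, a sequence $(C_k)$ of representations of one of these groups is \emph{strongly inductively log-concave} if $C_{i-1}*C_{j+1}$ embeds in $C_i*C_j$ whenever $i\le j$.

The Frobenius characteristic sends the skew Specht module $V_{\lambda/\mu}$ to $s_{\lambda/\mu}$ and sends $*$ to multiplication. By the comparison theorem \cite[Theorem B]{Curtis}, the irreducible unipotent representations $V_\lambda(q)$ have the same structure constants under $*$ as the $V_\lambda$. We write $V_{\lambda/\mu}(q)$ for the unipotent representation with the same multiplicities as $V_{\lambda/\mu}$. Setting $z=(1,\ldots,1)$ in Corollary \ref{cor-marginal} gives the following result.

\begin{thm}\label{thm-induced}
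Let $\lambda,\mu$ be coordinate maps on $\Z^m$, and let $w$ be an integer-valued $\Ln$-log-concave function with finite support in $\N^m$. Suppose that $\lambda(x)/\mu(x)$ is a skew shape of size $n$ whenever $w(x)>0$. Then for each $p$ the sequence
\[
C_k=\bigoplus_{x:\,x_p=k}V_{\lambda(x)/\mu(x)}^{\oplus w(x)}
\]
is strongly inductively log-concave, and so is its unipotent analogue for $\GL_n(\mathbb F_q)$.
\end{thm}

Ribbons provide natural examples. For $I=\{t_1<\cdots<t_k\}\subseteq\{1,\ldots,n-1\}$, let $r_I$ be the ribbon Schur function of size $n$ with descent set $I$, and let $V_I$ be the corresponding descent representation. For strictly increasing $u,v\in\Z^N$ with entries at least $-1$, the Jacobi--Trudi identity gives
\[
D(u,v):=\det(h_{v_l-u_e})_{e,l=1}^N=s_{\lambda/\mu},
\]
where $\lambda_{N+1-l}=v_l-l+2$ and $\mu_{N+1-l}=u_l-l+2$. Thus $D$ is the restriction of a Schur family. We have $r_I=D(u,v)$ for $u=(0,t_1,\ldots,t_k)$ and $v=(t_1,\ldots,t_k,n)$. Theorem \ref{thm-induced} therefore applies when the sets $I$ of a given size are grouped by their $p$-th element. One can also group them by size.

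\begin{thm}\label{thm-descent}
For any $R\subseteq\{1,\ldots,n-1\}$, the sequence $C_k=\bigoplus_{I\subseteq R,\,|I|=k}V_I$ is strongly inductively log-concave, and so is its unipotent analogue.
\end{thm}

\begin{proof}
Let $1\le i\le j$ and $N=j+2$. Start from the pair $(u,v)$ attached to $I$ above. Define $[I]_0$ by appending $n+1,n+2,\ldots$ to both vectors until they have length $N$. Define $[I]_1$ in the same way after first prepending $-1$ to both vectors. These insertions do not change the determinant, so $D$ equals $r_I$ on both.

Let $I=\{t_1<\cdots<t_{j+1}\}$ and $I'=\{t'_1<\cdots<t'_{i-1}\}$ be subsets of $R$. Comparing entries shows that
\[
[I]_0\vee[I']_1=[J]_0,\qquad [I]_0\wedge[I']_1=[J']_1,
\]
where
\begin{align*}
J&=\{t_1,\ t_2\vee t'_1,\ \ldots,\ t_i\vee t'_{i-1}\},\\
J'&=\{t_2\wedge t'_1,\ \ldots,\ t_i\wedge t'_{i-1},\ t_{i+1},\ \ldots,\ t_{j+1}\}.
\end{align*}
These are subsets of $R$ of sizes $i$ and $j$. Let $a,b,c,d$ be the indicators of the sets of all $[I]_0$, $[I']_1$, $[J]_0$, $[J']_1$, where $I,I',J,J'$ range over the subsets of $R$ of sizes $j+1$, $i-1$, $i$, $j$. They form a $\phi$-quadruple for $\phi(t)=\max\{t,0\}$. It remains to apply this Ahlswede--Daykin case of Theorem \ref{thm-main} and to sum over $\pi$.
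\end{proof}

\subsection{Differential log-concavity}

As recalled in the introduction, \cite[Conjecture 11.7]{CCPS} follows from the Schur positive Klartag--Lehec inequality. Theorem \ref{thm-main} gives inequalities of this kind for derivatives of every order. For $\alpha\in\N^m$ write $\partial^\alpha=\prod_i(\partial/\partial z_i)^{\alpha_i}$.

\begin{thm}\label{thm-diff}
Let $S$ be a Schur family, and let $w$ be a function supported on $\N^m$ such that $(w,w,w,w)$ is a $\phi$-quadruple. Put
\[
F=\sum_{x\in\N^m}w(x)\,S(x)\,\frac{z_1^{x_1}\cdots z_m^{x_m}}{x_1!\cdots x_m!}.
\]
Then for all $\alpha,\beta\in\N^m$,
\[
\partial^\alpha F\cdot\partial^\beta F\ \le_s\ \partial^{T(\alpha,\beta)}F\cdot\partial^{T'(\alpha,\beta)}F .
\]
In particular, if $\phi(t)=\lfloor t/2\rfloor$, then $F\cdot\dfrac{\partial^2F}{\partial z_p^2}\le_s\Big(\dfrac{\partial F}{\partial z_p}\Big)^2$ for every $p$.
\end{thm}

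\begin{proof}
Set $1/t!=0$ for $t<0$, and let $w_\alpha(x)=w(x)\prod_i 1/(x_i-\alpha_i)!$. Then
\[
z^\alpha\,\partial^\alpha F=\sum_x w_\alpha(x)\,S(x)\,z^x .
\]
By Lemma \ref{lem-basic}, the product $\prod_i1/(x_i-\alpha_i)!$ is $\Ln$-log-concave as a function of $(x,\alpha)$. Hence $w_\alpha$, $w_\beta$, $w_{T(\alpha,\beta)}$, $w_{T'(\alpha,\beta)}$ form a $\phi$-quadruple. Apply Theorem \ref{thm-main} and cancel the common factor $z^{\alpha+\beta}$.
\end{proof}

\subsection{Dual stable Grothendieck polynomials}

Let $\mathfrak g_\lambda$ denote the dual stable Grothendieck polynomial. Lam and Pylyavskyy \cite[Theorem 9.8]{LP} showed that the coefficient of $s_\mu$ in $\mathfrak g_\lambda$ is the number of semistandard tableaux of shape $\lambda/\mu$ whose entries in row $i$ are smaller than $i$.

\begin{thm}\label{thm-groth}
Let $(a,b,c,d)$ be a $\phi$-quadruple supported on the partitions in $\Z^n$. Then for every $\pi$,
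\[
\sum_{\lambda+\lambda'=\pi}a(\lambda)b(\lambda')\,\mathfrak g_\lambda\mathfrak g_{\lambda'}\ \le_s\
\sum_{\lambda+\lambda'=\pi}c(\lambda)d(\lambda')\,\mathfrak g_\lambda\mathfrak g_{\lambda'}.
\]
In particular, $\mathfrak g_\lambda\mathfrak g_{\lambda'}\le_s\mathfrak g_{T(\lambda,\lambda')}\,\mathfrak g_{T'(\lambda,\lambda')}$ for every contraction.
\end{thm}

\begin{proof}
Such a tableau is the same as a sequence $x=(\mu^0,\ldots,\mu^n)$ of partitions in $\Z^n$ with $\mu^0=\mu$ and $\mu^n=\lambda$ such that
\[
\mu^t_{i+1}\le\mu^{t-1}_i\le\mu^t_i\ \text{ for all } i,t,\qquad \mu^{t-1}_i=\mu^t_i\ \text{ for } i\le t .
\]
By Lemma \ref{lem-basic}, the indicator $\chi$ of these conditions is $\Ln$-log-concave. Apply Theorem \ref{thm-main} with $S(x)=s_{\mu^0}$ and with the weights $a(\mu^n)\chi(x),\ldots,d(\mu^n)\chi(x)$. Then add the resulting inequalities over all values of $x+y$ whose last block is $\pi$.
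\end{proof}

\subsection{Longest increasing subsequences}

Gao, Xie and Yang \cite{GXY} considered the three sums
\[
g_{n,k}=\sum_{\lambda\vdash n,\ \lambda_1=k}s_\lambda,\qquad
f_{n,k}=\sum_{\lambda\vdash n,\ \lambda_1=k}s_\lambda^2,\qquad
g^{\Theta}_{n,k}=\sum_{\substack{\lambda\vdash n,\ \lambda_1=k\\ \text{all columns even}}}s_\lambda .
\]
By the Robinson--Schensted correspondence, they lift the numbers of involutions, permutations and fixed-point-free involutions of $\{1,\ldots,n\}$ whose longest increasing subsequence has length $k$.

\begin{thm}\label{thm-lis}
Let $u$ be one of $g$, $f$, $g^\Theta$. For all $N\ge1$ and $1\le i\le j$,
\[
\sum_{n=0}^{N}u_{n,i-1}\,u_{N-n,j+1}\ \le_s\ \sum_{n=0}^{N}u_{n,i}\,u_{N-n,j}.
\]
\end{thm}

\begin{proof}
Use Corollary \ref{cor-marginal} with $m=2N$ and $p=1$. For $g$, take $S(x)=s_x$ and let $w$ be the indicator of partitions. For $g^\Theta$, impose in addition $x_{2t-1}=x_{2t}$ for all $t$. For $f$, take $S(x)=s_x(\mathbf X_1)s_x(\mathbf X_2)$ and identify the two alphabets at the end. In each case, sum the coefficients of $z^\pi$ over $|\pi|=N$.
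\end{proof}

Under the exponential specialization, Theorem \ref{thm-lis} shows that the log-concavity of the first row under the Poissonized Plancherel measure, proved in \cite{BKM}, holds coefficientwise in the Poisson parameter once the normalizing factor is removed.

Our method does not treat each $n$ separately, because contractions do not preserve the condition $|\lambda|=n$. In particular, we do not prove the conjectures of \cite{GXY} that these three sequences are Schur log-concave for fixed $n$, nor the numerical conjecture of B\'ona, Lackner and Sagan \cite{BLS} on involutions. The numerical statement for permutations of fixed size was recently proved by Li \cite{Li}.

\begin{rem}
Speyer \cite[Section 2]{Speyer} asked whether the whole function $\lambda\mapsto c^{\nu}_{\lambda,\pi-\lambda}$ is $L$-log-concave for fixed $\nu$ and $\pi$. This would require it to satisfy the inequality in Theorem \ref{thm-speyer}(ii), and no decomposition would be needed in Lemma \ref{lem-decomp}. The answer is negative.

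Take $\pi=(14,9,4,1)$ and $\nu=(13,8,5,2)$, and let $x=(4,3,1,0)$ and $y=(3,3,1,1)$. For each $\lambda$ in the table below, $\nu/(\pi-\lambda)$ is a horizontal strip. Hence $c^\nu_{\lambda,\pi-\lambda}$ is the Kostka number of shape $\lambda$ and content $\nu-\pi+\lambda$.
\[
\begin{array}{r|c|c}
\lambda & \nu-\pi+\lambda & c^\nu_{\lambda,\pi-\lambda}\\ \hline
x=(4,3,1,0) & (3,2,2,1) & 5\\
y=(3,3,1,1) & (2,2,2,2) & 2\\
x\vee y=(4,3,1,1) & (3,2,2,2) & 3\\
x\wedge y=(3,3,1,0) & (2,2,2,1) & 3
\end{array}
\]
Since $5\cdot2>3\cdot3$, the inequality fails for $x'=x\vee y$ and $y'=x\wedge y$.
\end{rem}

\end{document}
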